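\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bP}{\mathbf P}

\title{One-Dimensional Kinematic Constraints and $m_{T2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Han identified $m_{T2}$ with the boundary of the mass region
allowed by the minimal kinematic constraints, and located it by bisection.
We describe this boundary explicitly: $m_{T2}$ is the largest of its
one-dimensional projections onto transverse axes. This holds for all masses,
all upstream momenta and any number of decay chains. From it we obtain an
algorithm that provably finds $m_{T2}^2$ to $D$ binary digits, in units of
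the event scale, from at most $2\lceil\log_2(D+2)\rceil+6$ projections, each
available in closed form. Bisection takes about $D$ steps. Our bound holds
for every event, including massless and nearly unbalanced ones. We also prove
that $m_{T2}$ has no general expression in radicals, and that of order
$\log D$ algebraic operations are necessary. The algorithm is therefore
optimal up to a constant factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A dark matter particle protected by a parity is produced in pairs at a hadron
collider, and both particles leave the detector unseen. Only the sum of their
transverse momenta is measured. The same is true of the neutrinos in dileptonic
$t\bar t$ and $WW$ events. The stransverse mass $m_{T2}$ \cite{mt2} extracts
from such an event a lower bound on the mass of the mother particles, and it
has become a standard variable at the LHC.

Cheng and Han \cite{ch} proved that $m_{T2}$ marks the edge of the mass region
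in which the mass shell conditions and the missing momentum constraint have a
physical solution. Their result was extended to unequal masses in
Ref.~\cite{bgl}; see also Ref.~\cite{asym}. The analogous variable $m_{TN}$
for $N$ decay chains has been studied and evaluated numerically in
Ref.~\cite{mtn}. The characterization is implicit, since one still has to find
the mass at which two growing ellipses first touch. Closed formulas are known
when the upstream transverse momentum (UTM) vanishes \cite{mtgen,cho}, when
all daughters are massless, and in a few other cases \cite{special}. A general
formula is not expected to exist \cite{special,ln}, but we know of no proof.

Two kinds of dedicated algorithm are available. The first bisects an interval
of trial masses \cite{ch,walker,ln} and gains one binary digit per step. Its
standard version is due to Lester and Nachman \cite{ln}, who state the validity
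of their overlap test for massless visible particles as a numerically tested
conjecture. The second, due to Lally \cite{lally}, applies Newton's method to
a polynomial of degree eight that vanishes at $m_{T2}^2$. It converges
quadratically for most events. For an estimated one percent it converges slowly
or to a wrong root and a fallback is needed, and Ref.~\cite{lally} leaves open
whether some events defeat the procedure. Neither approach comes with a
guarantee better than linear convergence.

In this paper we obtain such a guarantee by changing the unknown from a trial
mass to a direction in the transverse plane. Konar, Kong, Matchev and Park
\cite{1d} introduced the projections of $m_{T2}$ along and across the UTM. We
consider all axes and show that the largest projection is $m_{T2}$ itself. A
Newton iteration for the best axis turns out to converge quadratically with
constants that do not depend on the event, and a short search always supplies
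a good enough starting point. The number of steps needed for $D$ digits drops
from about $D$ to about $2\log_2D+6$. We then show that no exact formula in
radicals exists, and that the growth with $\log D$ cannot be improved.

Several of our tools come from other fields. Support functions are commonly
used to test convex bodies for contact \cite{gjk}. Geometric bisection followed
by Newton's method appears in Ye's work \cite{ye}, and our error estimates are
modeled on those for self-concordant functions \cite{nn}. Renegar
\cite{renegar} proved upper and lower bounds of order $\log D$ for the roots of
general polynomials of fixed degree. His root finder could be run on Lally's
polynomial, but one would still have to single out the physical root and treat
the degenerate events. Our method needs neither step, has small explicit
constants, and extends to $N$ chains.

Section~\ref{sec:main} sets up the notation, proves the projection formula and
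describes the algorithm. Section~\ref{sec:limits} contains the two
impossibility results, and Section~\ref{sec:conclusion} concludes. The
convergence proofs are given in Appendices~\ref{app:newton}
and~\ref{app:search}.

\section{$m_{T2}$ from one-dimensional constraints}
\label{sec:main}

\subsection{The definition of $m_{T2}$ and $m_{TN}$}

Consider $N\ge2$ decay chains. The visible products of chain $i$ have invariant
mass $m_i\ge0$, transverse momentum $\ba_i$ and transverse energy
$E_i=\sqrt{m_i^2+|\ba_i|^2}>0$. The invisible particle has trial mass
$\mu_i\ge0$. The missing transverse momentum is $\bP$. We assume no relation
between $\bP$ and the $\ba_i$, so the UTM is arbitrary.

If the invisible particle has transverse momentum $\bq$, the squared transverse
mass of the chain is the convex function
\begin{equation}
f_i(\bq)=m_i^2+\mu_i^2+2\Big(E_i\sqrt{\mu_i^2+|\bq|^2}-\ba_i\cdot\bq\Big).
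\label{eq:f}
\end{equation}
We want to find
\begin{equation}
s_*\equiv m_{TN}^2=\inf_{\bq_1+\dots+\bq_N=\bP}\ \max_i f_i(\bq_i).
\end{equation}
For $N=2$ this is $m_{T2}^2$, with possibly unequal invisible masses. It obeys
$s_0\le s_*\le\Lambda^2$, where the threshold and the event scale are
\begin{equation}
s_0=\max_i(m_i+\mu_i)^2,\qquad \Lambda=|\bP|+\sum_i(E_i+\mu_i).
\end{equation}
The upper bound follows from sharing $\bP$ equally between two chains. The
unbalanced events of Refs.~\cite{mtgen,ch} have $s_*=s_0$.

For a squared trial mother mass $s>s_0$, define
\begin{equation}
K_i(s)=\{\bq:f_i(\bq)\le s\},\qquad
d_i=\frac{s-m_i^2-\mu_i^2}{2},\qquad
\rho_i=\sqrt{d_i^2-m_i^2\mu_i^2}.
\end{equation}
Take the $x$ axis along $\ba_i$. Isolating the square root in
Eq.~(\ref{eq:f}) and squaring, we find that $K_i(s)$ is the elliptical or
parabolic region
\begin{equation}
\begin{aligned}
m_i^2\Big(q_x-\frac{d_i|\ba_i|}{m_i^2}\Big)^2+E_i^2q_y^2
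&\le\frac{E_i^2\rho_i^2}{m_i^2} &&(m_i>0),\\
\frac{E_i(\mu_i^2+q_y^2)}{2d_i}-\frac{d_i}{2E_i}&\le q_x &&(m_i=0).
\end{aligned}
\label{eq:regions}
\end{equation}
As shown in Ref.~\cite{ch}, the longitudinal momentum of the invisible particle
can be chosen to put the mother on shell exactly when $\bq\in K_i(s)$. The
minimal kinematic constraints are thus equivalent to
\begin{equation}
\bP\in K(s)\equiv\{\bq_1+\dots+\bq_N:\ \bq_i\in K_i(s)\}.
\label{eq:sum}
\end{equation}
The set $K(s)$ is convex. Eq.~(\ref{eq:sum}) holds for $s>s_*$ and fails for
$s<s_*$.

\subsection{$m_{T2}$ as the largest of its projections}
\label{sec:projection}

For a transverse vector $\bw\neq0$, let $h_i(\bw,s)$ be the supremum of
$\bw\cdot\bq$ over $K_i(s)$, known as the support function. It is convex and
positively homogeneous of degree one in $\bw$. Write
\begin{equation}
e_i(\bw)=\sqrt{m_i^2|\bw|^2+(\ba_i\cdot\bw)^2}.
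\end{equation}
Maximizing a linear function over the regions (\ref{eq:regions}) gives
\begin{equation}
h_i(\bw,s)=
\begin{cases}
\dfrac{d_i\,\ba_i\cdot\bw+\rho_ie_i}{m_i^2}, & m_i>0,\\[3mm]
\dfrac{d_i|\bw|^2}{2e_i}-\dfrac{\mu_i^2e_i}{2d_i}, & m_i=0,\ \ba_i\cdot\bw<0,\\[3mm]
+\infty, & m_i=0,\ \ba_i\cdot\bw\ge0.
\end{cases}
\label{eq:h}
\end{equation}
When $\ba_i\cdot\bw<0$, the first two lines can both be written as
$(d_i^2|\bw|^2-\mu_i^2e_i^2)/(\rho_ie_i-d_i\,\ba_i\cdot\bw)$, so the massless
limit is smooth. We call $\bw$ \emph{admissible} if every $h_i$ is finite. The
admissible vectors form an open set on which $h_i$ is smooth, and the gradient
$\nabla h_i$ with respect to $\bw$ is the point of $K_i(s)$ where the supremum
is reached.

Throughout, $\bn$ denotes a unit vector. Define
\begin{equation}
H(\bw,s)=\sum_ih_i(\bw,s)-\bw\cdot\bP,\qquad
S(\bn)=\inf\{s>s_0:\ H(\bn,s)\ge0\}.
\label{eq:S}
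\end{equation}
For admissible $\bn$, $H$ is concave in $s$ and increases strictly to infinity
(see Eq.~(\ref{eq:hdot})). Hence $S(\bn)$ is the unique root of $H(\bn,s)=0$
above $s_0$ if there is one, and equals $s_0$ otherwise.

The meaning of $S$ is simple. Minimizing $f_i$ over the component of $\bq$
perpendicular to $\bn$ leaves Eq.~(\ref{eq:f}) with all vectors projected onto
$\bn$ and with $E_i$ replaced by $e_i(\bn)$. Thus $\max\{S(\bn),S(-\bn)\}$ is
the squared stransverse mass of the projected event, in the sense of
Ref.~\cite{1d}. We claim that \emph{for every event,}
\begin{equation}
m_{TN}^2=\max_{\bn}S(\bn).
\label{eq:main}
\end{equation}

We begin with the easier inequality. If $s>s_*$, then $\bP\in K(s)$, so
$H(\bn,s)\ge0$ for all $\bn$. Therefore $s_0\le S(\bn)\le s_*$. This already
proves the claim when $s_*=s_0$.

Now let $s_*>s_0$. We first show that $\bP$ is not an interior point of
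$K(s_*)$. Suppose it is, and pick $s'\in(s_0,s_*)$ and $\bq'\in K(s')$. For
small $\lambda>0$ we can write $\bP=\lambda\bq'+(1-\lambda)\bq''$ with
$\bq''\in K(s_*)$. Convexity of the $f_i$ then gives
$\bP\in K(\lambda s'+(1-\lambda)s_*)$, contradicting the definition of $s_*$.
A point outside the interior of a convex set lies on a line that has the whole
set on one side. So there is a unit vector $\bn_*$ with $H(\bn_*,s_*)\le0$.
This vector is admissible, and strict monotonicity in $s$ gives
$S(\bn_*)\ge s_*$. Eq.~(\ref{eq:main}) follows.

When $s_*>s_0$, the function $H(\cdot,s_*)$ is nonnegative and vanishes at
$\bn_*$. Consequently
\begin{equation}
H(\bn_*,s_*)=0,\qquad \nabla H(\bn_*,s_*)=0 .
\label{eq:stationary}
\end{equation}
The second equation says that the momenta $\bq_i=\nabla h_i$ add up to $\bP$.
The best axis therefore also gives the optimal splitting of the missing
momentum.

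For two chains, $S(\bn)$ is always available in closed form. Each $h_i$ is
linear in $s$ apart from at most one square root or one simple pole. Clearing
these (a common square root only once) leaves a nontrivial equation of degree
at most four, and substitution into $H$ identifies the right root. In two
common situations the answer is simpler and holds for any $N$. If all $\mu_i$
vanish, then $h_i=d_i/(e_i-\ba_i\cdot\bn)$, and for admissible $\bn$
\begin{equation}
S(\bn)=\max\left\{s_0,\
\frac{2\,\bn\cdot\bP+\sum_i(e_i+\ba_i\cdot\bn)}
{\sum_i(e_i-\ba_i\cdot\bn)^{-1}}\right\}.
\end{equation}
If instead all $m_i$ vanish and all $\mu_i$ equal $\mu$, then for admissible
$\bn$
\begin{equation}
S(\bn)=\mu^2+\frac2U\Big(\bn\cdot\bP+\sqrt{(\bn\cdot\bP)^2+\mu^2UV}\Big),
\qquad U=\sum_i\frac1{e_i},\quad V=\sum_ie_i .
\label{eq:massless}
\end{equation}
As a check, take $N=2$ and $\bP=-\ba_1-\ba_2$. Eq.~(\ref{eq:massless}) becomes
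$S=(\sqrt A+\sqrt{A+\mu^2})^2$ with $A=e_1e_2$. The maximum of $A$ is
$(E_1E_2+\ba_1\cdot\ba_2)/2$, which reproduces the known result without UTM
\cite{cho,special}.

\subsection{Calculating $m_{T2}$}
\label{sec:calculate}

We call the evaluation of $S(\bn)$, together with the explicit derivatives of
$H$ at that point, a \emph{probe}. Every probe gives a lower bound on $s_*$.
To improve an admissible direction, let $\bn_\perp$ be a perpendicular unit
vector, set $s=S(\bn)$, and take one Newton step toward the minimum of
$H(\bn+x\bn_\perp,s)$ in $x$. Differentiating Eq.~(\ref{eq:h}), the step is
\begin{equation}
\bn_{\rm new}=\frac{\bn+\delta\,\bn_\perp}{\sqrt{1+\delta^2}},\qquad
\delta=\frac{\bP\cdot\bn_\perp-\sum_i(\ba_i\cdot\bn_\perp)
\sqrt{\mu_i^2+h_i^2}\,/e_i}{\sum_i\rho_iE_i^2/e_i^3}.
\label{eq:newton}
\end{equation}
If $S(\bn)=s_0$, all quantities are understood as limits $s\to s_0$ from above.
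These limits of $H$ and its $\bw$ derivatives are finite, because the only term
that could diverge, $-\mu_i^2e_i/2d_i$, would make $H$ negative.

The ellipses can be arbitrarily thin or small, so the angle to $\bn_*$ is a
poor measure of progress. For $s_*>s_0$ we use instead
\begin{equation}
t(\bn)=\kappa(\bn)\tan\angle(\bn,\bn_*),\qquad
\kappa(\bn)=\max_i\frac{E_i}{e_i(\bn)},
\label{eq:t}
\end{equation}
with $t=\infty$ if the angle is at least $\pi/2$. In this variable the event
drops out of the error estimates. We prove in Appendix~\ref{app:newton} that
\begin{align}
\frac{s_*-S(\bn)}{s_*}&\le\Big(\frac{t}{1-t}\Big)^2 &&\text{if } t<1,
\label{eq:value}\\
t(\bn_{\rm new})&\le\frac{2t^2}{1-3t} &&\text{if } t\le\tfrac15 .
\label{eq:quadratic}
\end{align}
Although $t$ involves the unknown $\bn_*$, it is controlled by the computable
number $\nu=\kappa|\delta|$. If $S(\bn)>s_0$ and $\nu<1/4$, then $t<1$ and
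\begin{equation}
\frac{t}{1-t}\le\frac{\nu}{1-4\nu}.
\label{eq:certificate}
\end{equation}
Together with Eq.~(\ref{eq:value}), a single probe with a small Newton step
thus brackets $m_{T2}$ from both sides.

It remains to find a starting direction with small $t$. The idea is that each
probe also reveals on which side of it $\bn_*$ lies. The factor $\kappa$ is
large only near the directions perpendicular to the $\ba_i$, so we bisect the
logarithm of the distance to these directions. The range of this logarithm is
only of order $D$, because a very large $\kappa(\bn_*)$ forces $s_*$ to be very
close to $s_0$. The search and the Newton iteration then each take about
$\log_2D$ probes. Appendix~\ref{app:search} specifies the procedure and proves
the following statement.

\emph{Let $D\ge1$ and $L=\lceil\log_2(D+2)\rceil$. For every event, the
algorithm uses at most}
\begin{equation}
2L+4+\lceil\log_2(N+2)\rceil
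\label{eq:count}
\end{equation}
\emph{probes, and returns a number $s_{\rm out}$ with}
\begin{equation}
0\le m_{TN}^2-s_{\rm out}\le2^{-D}\Lambda^2 .
\label{eq:accuracy}
\end{equation}
\emph{If $s_*-s_0\ge2^{-D}\Lambda^2$, the relative error is at most
$2^{-D-4}$.}

For $m_{T2}$ the count is $2L+6$. For example, 18 probes suffice for $D=62$,
whereas an interval of length $\Lambda^2$ must be halved 62 times to reach the
same accuracy.

\section{Limits on the calculation of $m_{T2}$}
\label{sec:limits}

Since each projection is solvable in closed form, one might hope that their
maximum is too. We now show that \emph{no finite procedure built from rational
constants, arithmetic, radicals and case distinctions gives $m_{T2}$ exactly
for all events.} As in Bajaj's treatment of geometric optimization problems
\cite{bajaj}, it is enough to compute the Galois group for one input. In
arbitrary units, take
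\begin{equation}
m_1=m_2=2,\quad \mu_1=\mu_2=0,\quad \ba_1=(1,0),\quad \ba_2=(0,0),\quad
\bP=(2,\sqrt2).
\label{eq:event}
\end{equation}
Here $s_0=4$, and with $d=(s-4)/2$,
\begin{equation}
H(\bw,s)=\frac d4\Big(w_x+\sqrt{5w_x^2+4w_y^2}+2|\bw|\Big)-\bw\cdot\bP .
\end{equation}
This is negative for $\bw=\bP$ and small $d$, so $s_*>s_0$. Writing
$\bn_*=(n_x,n_y)$ and $e=\sqrt{4+n_x^2}$, Eq.~(\ref{eq:stationary}) reads
\begin{equation}
\frac{d}{4e}\Big(e+(5+2e)n_x,\ (4+2e)n_y\Big)=(2,\sqrt2).
\label{eq:example}
\end{equation}
Define $v\in(0,1)$ by $v/(1-v)=(e+n_x)/2$, and set
\begin{equation}
g=v(1-v),\qquad T=v^3(1-v)+2v-1,\qquad B=(2v-1)^2-g^2 .
\end{equation}
Since $(e+n_x)(e-n_x)=4$, we have $e=(1-2g)/g$ and $n_x=(2v-1)/g$. The vector
in parentheses in Eq.~(\ref{eq:example}) becomes $(2T/g^2,\,2n_y/g)$. The ratio
of its components gives $T^2=2g^2n_y^2=-2B$, so $v$ is a root of
\begin{equation}
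F=T^2+2B=v^8-2v^7+v^6-4v^5+4v^4+2v^3+10v^2-12v+3 .
\end{equation}
The first component gives
\begin{equation}
s_*=4+\frac{8g(1-2g)}{T}.
\label{eq:sv}
\end{equation}

We first check that $F$ is irreducible over $\mathbb Q$. Modulo 2 we have
$F\equiv T^2$, and $T\equiv v^4+v^3+1$ is irreducible. A factorization of $F$
into monic integer polynomials would therefore have the form
$(-T+2G_1)(-T+2G_2)$. Comparing modulo 4, $T$ would divide $B$ modulo 2. It
does not, since $B\equiv v^4+v^2+1$. The Galois group $G$ of $F$ is thus
transitive on the eight roots.

Next, modulo 3,
\begin{equation}
F\equiv v^2(v-1)(v^5-v^4-v^2-1).
\end{equation}
The quintic has no root modulo 3. Its remainders on division by the three monic
irreducible quadratics $v^2+1$, $v^2+v-1$ and $v^2-v-1$ are $v-1$, $-1$ and
$v-1$, so it is irreducible. By Hensel's lemma, $F$ has an irreducible quintic
factor over the 3-adic numbers. Hence 5 divides the order of $G$, and $G$
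contains a 5-cycle. A 5-cycle cannot preserve a partition of eight points into
blocks of size two or four, so $G$ is primitive. Jordan's theorem states that a
primitive group of degree $n$ containing a cycle of prime length $p\le n-3$
contains the alternating group \cite{dm}. Therefore $G\supseteq A_8$, and $G$
is not solvable.

Primitivity also means that no field lies strictly between $\mathbb Q$ and
$\mathbb Q(v)$. The number $s_*$ is irrational, since otherwise
Eq.~(\ref{eq:sv}) would give a nontrivial rational equation of degree at most
four for $v$. Thus $\mathbb Q(s_*)=\mathbb Q(v)$, and $s_*$ cannot be expressed
in radicals. Its degree is exactly eight, the degree of the polynomial in
Ref.~\cite{lally}.

The same event limits the speed of approximation. Consider a program that
starts from $0$, $1$ and the event data. In one operation it may add, subtract,
multiply or divide, or extract a root of a nonzero polynomial of degree at most
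four whose coefficients it has already computed. Comparisons are free, and the
program may depend on $D$ in any way. For $N=2$ our algorithm is such a program
with $O(\log D)$ operations. We claim that \emph{every such program needs at
least $\log_{24}D-O(1)$ operations to approximate $m_{T2}^2$ within
$2^{-D}\Lambda^2$ on the event (\ref{eq:event}).}

We use three standard properties of the absolute logarithmic height
$\operatorname{ht}$ of algebraic numbers \cite{bg}. The height of a sum,
difference, product or quotient is at most the sum of the two heights plus
$\ln2$. The height of a root of a nonzero polynomial is at most the sum of the
heights of its coefficients plus $\ln2$. Finally, a nonzero algebraic number
obeys Liouville's inequality
$|\alpha|\ge\exp(-\deg\alpha\cdot\operatorname{ht}\alpha)$.

The inputs have height at most $\ln2$ and lie in $\mathbb Q(\sqrt2)$. By
induction, the output $y$ after $k$ operations has height at most $6^k\ln2$ and
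degree at most $2\cdot4^k$. It is expressible in radicals, so $y\ne s_*$.
Liouville's inequality gives
\begin{equation}
|y-s_*|\ge\exp\Big[-16\cdot4^k\big(6^k\ln2+\operatorname{ht}s_*+\ln2\big)\Big]
\ge\exp(-C\,24^k)
\end{equation}
for a constant $C$. Requiring this to be at most $2^{-D}\Lambda^2$ proves the
claim. In this model the worst-case cost of $D$ digits of $m_{T2}^2$ is
therefore $\Theta(\log D)$.

\section{Discussion and conclusions}
\label{sec:conclusion}

The minimal kinematic constraints ask whether one point, the missing momentum,
lies in a sum of convex regions. Testing this through intersections of conics
leads to polynomials with unphysical roots and is tied to two chains. Support
functions simply add, so the problem has a single angular variable however many
chains there are. The same reasoning covers unequal mother masses $M_i$. For
massive visible systems the regions are compact, and a mass point is allowed
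exactly when $M_i\ge m_i+\mu_i$ for all $i$ and
$\sum_ih_i(\bn,M_i^2)\ge\bn\cdot\bP$ for all $\bn$.

Our bounds count steps in exact arithmetic. We have not implemented the
algorithm or analyzed rounding errors. A general probe involves a quartic
equation and costs more than one bisection test, so we make no claim about
running times at machine precision. For $N\ge3$ with general masses a probe is
itself a numerical solution of one increasing, concave equation. It remains
linear or quadratic if all $\mu_i$ vanish or if all chains share the same $m_i$
and $\mu_i$. Intermediate mass shell constraints destroy the convexity and are
not covered.

To summarize, the boundary identified by Cheng and Han is the upper envelope of
one-dimensional stransverse masses. For two chains it has no general expression
in radicals, but it can be approximated on every event in a number of algebraic
operations that grows only logarithmically with the number of digits, and this
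growth is optimal.

\appendix

\section{Convergence of the Newton step}
\label{app:newton}

Here we prove Eqs.~(\ref{eq:value})--(\ref{eq:certificate}). Fix $\bn$, write
$\kappa=\kappa(\bn)$, and regard all functions of $\bw=\bn+x\bn_\perp$ as
functions of $x$. Primes denote $\partial/\partial x$ and dots denote
$\partial/\partial s$.

Each $e_i$ is a seminorm with $e_i(\bw)\le E_i|\bw|$. Hence
\begin{equation}
|e_i(x)-e_i(0)|\le E_i|x|\le\kappa|x|\,e_i(0).
\label{eq:lip}
\end{equation}
In particular no $e_i$ vanishes for $\kappa|x|<1$, so either all these vectors
are admissible or none is. Thus $t<1$ implies that $\bn$ is admissible. Both
finite cases of Eq.~(\ref{eq:h}) give $h_i''=\rho_iE_i^2/e_i^3$. For
$0\le\kappa x<1$ it follows that
\begin{equation}
\frac{H''(0,s)}{(1+\kappa x)^3}\le H''(x,s)\le\frac{H''(0,s)}{(1-\kappa x)^3}.
\label{eq:curv}
\end{equation}

Next we bound the dependence on $s$ at $x=0$. Drop the index $i$ and put
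$a=\ba\cdot\bn$, $b=\ba\cdot\bn_\perp$. We have $\dot\rho=d/2\rho\ge1/2$, and
\begin{equation}
\begin{aligned}
\dot h&=\frac{\dot\rho e+a/2}{m^2}, &
\dot h'&=\frac be\,\frac{\dot\rho a+e/2}{m^2} &&(m>0),\\
\dot h&=\frac1{4e}+\frac{\mu^2e}{4d^2}, &
\dot h'&=\frac be\Big(\frac1{4e}-\frac{\mu^2e}{4d^2}\Big) &&(m=0).
\end{aligned}
\end{equation}
For $m>0$ we use $e-|a|=m^2/(e+|a|)\ge m^2/2e$ and the identity
\[
(\dot\rho e+a/2)\pm(\dot\rho a+e/2)=(\dot\rho\pm\tfrac12)(e\pm a)\ge0 .
\]
With $\dot h''=\dot\rho E^2/e^3$, we obtain in both cases
\begin{equation}
\dot h\ge\frac{\dot\rho}{2e}\ge\frac1{4e},\qquad
|\dot h'|\le\kappa\dot h,\qquad 0\le\dot h''\le2\kappa^2\dot h .
\label{eq:hdot}
\end{equation}
Moreover $h''/\dot h''=2\rho^2/d\le2d\le s$, so summing over the chains gives
\begin{equation}
H''(0,s)\le2\kappa^2s\,\dot H(0,s).
\label{eq:ratio}
\end{equation}

From now on let $s=S(\bn)$, so that $H(0,s)\ge0$. We sum Eq.~(\ref{eq:hdot})
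over the chains and integrate from $s$ to any $\hat s\ge s$:
\begin{equation}
|H'(0,\hat s)-H'(0,s)|\le\kappa H(0,\hat s),\qquad
0\le H''(0,\hat s)-H''(0,s)\le2\kappa^2H(0,\hat s).
\label{eq:shift}
\end{equation}
If $H(\hat x,\hat s)=0$, Taylor's formula gives
\begin{align}
H(0,\hat s)&=-\hat xH'(\hat x,\hat s)+\int_0^{\hat x}xH''(x,\hat s)\,dx,
\label{eq:taylor1}\\
-H'(0,\hat s)\pm\kappa H(0,\hat s)&=-(1\pm\kappa\hat x)H'(\hat x,\hat s)
+\int_0^{\hat x}(1\pm\kappa x)H''(x,\hat s)\,dx .
\label{eq:taylor2}
\end{align}

\paragraph{The error in the mass.}
The case $t=0$ is trivial, so let $0<t<1$. Orient $\bn_\perp$ so that $\bn_*$
lies in the direction $x_*=t/\kappa$, and put $R=H''(0,s_*)>0$. By
Eq.~(\ref{eq:stationary}), $H$ and $H'$ vanish at $(x_*,s_*)$.
Eqs.~(\ref{eq:curv}) and (\ref{eq:taylor1}) then give
\begin{equation}
H(0,s_*)\le\frac{Rx_*^2}{2(1-t)^2}.
\label{eq:H0}
\end{equation}
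Concavity in $s$ implies $(s_*-s)\dot H(0,s_*)\le H(0,s_*)$. Combining this
with Eq.~(\ref{eq:H0}) and with Eq.~(\ref{eq:ratio}) at $s_*$ proves
Eq.~(\ref{eq:value}).

\paragraph{The error after one step.}
Let $t\le1/5$. Use Eq.~(\ref{eq:taylor2}) at $(x_*,s_*)$ together with
Eqs.~(\ref{eq:curv}), (\ref{eq:shift}) and (\ref{eq:H0}). Since
$\int_0^t(1\pm u)(1\mp u)^{-3}du=t/(1\mp t)^2$, we get
\begin{equation}
\frac{Rx_*}{(1+t)^2}\le-H'(0,s)\le\frac{Rx_*}{(1-t)^2},\qquad
R\,\frac{1-2t}{(1-t)^2}\le H''(0,s)\le R .
\end{equation}
The step $\delta=-H'(0,s)/H''(0,s)$ therefore satisfies
\begin{equation}
\frac{x_*}{(1+t)^2}\le\delta\le\frac{x_*}{1-2t},\qquad
|\delta-x_*|\le\frac{2t\,x_*}{1-2t}.
\end{equation}
The tangent of the new angle to $\bn_*$ is $|\delta-x_*|/(1+\delta x_*)$, and
Eq.~(\ref{eq:lip}) gives
$\kappa(\bn_{\rm new})\le\kappa\sqrt{1+\delta^2}/(1-\kappa\delta)$. As
$\delta\le2x_*$, we have $\sqrt{1+\delta^2}\le1+\delta x_*$. Hence
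\begin{equation}
t(\bn_{\rm new})\le\frac{\kappa|\delta-x_*|}{1-\kappa\delta}
\le\frac{2t^2/(1-2t)}{1-t/(1-2t)}=\frac{2t^2}{1-3t},
\end{equation}
which is Eq.~(\ref{eq:quadratic}).

\paragraph{The computable bound.}
Let $s>s_0$, so that $H(\bn,s)=0$, and take any $\tau$ with
$0<\tau<\min\{t,1\}$. We have $H(\bn_*,s)\le0$. Also $\bn_*\neq-\bn$, because
$H(\bn,s)+H(-\bn,s)$ is the width of $K(s)$, which is positive. Orient
$\bn_\perp$ toward $\bn_*$ and set $\hat x=\tau/\kappa$. The vector
$\hat\bw=\bn+\hat x\bn_\perp$ is a positive combination of $\bn$ and $\bn_*$,
so $H(\hat x,s)\le0$ by convexity and homogeneity. Hence $H(\hat x,\hat s)=0$
for some $\hat s\in[s,s_*]$.

At this point $\hat\bw\cdot\nabla H=0$ and
$\bn_*\cdot\nabla H\le H(\bn_*,\hat s)\le0$. Since $\bn_*$ is a multiple of
$\hat\bw$ plus a positive multiple of $\bn_\perp$, we get
$H'(\hat x,\hat s)\le0$. Eqs.~(\ref{eq:shift}), (\ref{eq:taylor2}) and
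(\ref{eq:curv}) now give
\begin{equation}
-H'(0,s)\ge\frac{\hat x\,H''(0,\hat s)}{(1+\tau)^2}
\ge\frac{\hat x\,H''(0,s)}{(1+\tau)^2},
\end{equation}
that is, $\nu\ge\tau/(1+\tau)^2$. If $\nu<1/4$, letting
$\tau\to\min\{t,1\}$ shows that $t<1$ and $\nu\ge t/(1+t)^2$. Then
$\nu/(1-4\nu)\ge t/(1-t)^2$, which implies Eq.~(\ref{eq:certificate}).

\section{The search method for calculating $m_{T2}$}
\label{app:search}

We first explain how a probe locates $\bn_*$. For admissible $\bn$, set
$\bz=\bP-\sum_i\nabla h_i(\bn,S(\bn))$. Otherwise set $\bz=-\ba_i$ for a
massless chain with $\ba_i\cdot\bn\ge0$. If $S(\bn)<s_*$, then
\begin{equation}
\bz\cdot\bn\le0<\bz\cdot\bn_* .
\label{eq:cut}
\end{equation}
In the second case this holds because $\bn_*$ is admissible. In the first,
$\bz\cdot\bn=-H(\bn,S(\bn))\le0$ by homogeneity. Also $\sum_i\nabla h_i$ lies
in $K(s')$ for any $s'$ with $S(\bn)<s'<s_*$, so
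$\bz\cdot\bn_*\ge-H(\bn_*,s')>0$.

Suppose $\bn$ points along $\bu+\xi\bv$ and $\bn_*$ along $\bu+\xi_*\bv$, for
independent vectors $\bu,\bv$. Eq.~(\ref{eq:cut}) gives
$(\xi_*-\xi)\,\bz\cdot\bv>0$. The sign of $\bz\cdot\bv$ thus tells us whether
$\xi_*$ is above or below $\xi$. The rule also holds for $\xi_*=\infty$, when
$\bn_*$ points along $\bv$.

\paragraph{The algorithm.}
Mark the two directions perpendicular to each $\ba_i$, and also the two along
$\ba_1$. If some $\ba_i$ vanishes, use any axis in its place. The marked
directions divide the plane into sectors of opening at most $\pi/2$. Compute
$X=2^{2^{L+1}}$ by repeated squaring.
\begin{enumerate}
\item Probe any direction and call its vector $\bz_0$. The half-plane
$\bz_0\cdot\bn>0$ contains at most $N+1$ marked directions. Do a binary search
among them, using the sign rule with $\bu=\bz_0$ and $\bv$ perpendicular to it,
to find a closed sector containing $\bn_*$.
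\item Let $\bu,\bv$ be the unit vectors along the edges of this sector, and
start from the interval $[\xi_-,\xi_+]=[1/X,X]$. Probe the direction with
$\xi=\sqrt{\xi_-\xi_+}$. Replace $\xi_-$ by $\xi$ if $\bz\cdot\bv>0$, and
replace $\xi_+$ by $\xi$ otherwise. Do this $L+4$ times.
\item Let $\bn_0$ be the direction with $\xi_0=\sqrt{\xi_-\xi_+}$. Probe
$\bn_0,\dots,\bn_{L-2}$, each obtained from the previous one by
Eq.~(\ref{eq:newton}).
\end{enumerate}
Stop early if an instruction is undefined. The output $s_{\rm out}$ is the
largest value of $S$ found. The three stages use at most
$1+\lceil\log_2(N+2)\rceil$, $L+4$ and $L-1$ probes, which gives
Eq.~(\ref{eq:count}). One may also pass directly to stage 3 from any probe with
$S>s_0$ and $\nu\le1/15$, since Eq.~(\ref{eq:certificate}) then gives the bound
$t\le1/11$ needed below.

Let $\epsilon=2^{-D}$. The output always lies in $[s_0,s_*]$, so
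Eq.~(\ref{eq:accuracy}) is immediate if $\sigma\equiv s_*-s_0<\epsilon\Lambda^2$.
It is also immediate if a probe returns $s_*$. We exclude these cases, so that
the sign rule applies to every probe.

\paragraph{A bound on $\kappa(\bn_*)$.}
For an admissible unit vector,
\begin{equation}
h_i\ge\frac{\rho_i}{2e_i}-\frac{\mu_i^2e_i}{2\rho_i}.
\end{equation}
For $m_i=0$ this is an equality. For $m_i>0$ it follows from
$h\ge(\rho e-d|a|)/m^2$ and $2d|a|\le d^2e/\rho+a^2\rho/e$, on substituting
$d^2=\rho^2+m^2\mu^2$ and $a^2=e^2-m^2$. At $s_*$ we have
$\rho_i\ge d_i-m_i\mu_i\ge\sigma/2$. Hence for every $j$,
\begin{equation}
|\bP|\ge\sum_ih_i(\bn_*,s_*)\ge\frac{\sigma}{4e_j(\bn_*)}
-\frac1\sigma\sum_i\mu_i^2E_i .
\end{equation}
Now $4E_j|\bP|\le\Lambda^2$ and
$E_j\sum_i\mu_i^2E_i\le(\sum_iE_i)^2(\sum_i\mu_i)^2\le\Lambda^4/16$. Since
$\epsilon\le1/2$,
\begin{equation}
\kappa(\bn_*)\le\frac{\Lambda^2}{\sigma}+\frac{\Lambda^4}{4\sigma^2}
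\le\frac1{\epsilon^2}.
\label{eq:kappa}
\end{equation}

\paragraph{The starting direction.}
We show that $t(\bn_0)\le1/11$. Let $r=2^{1/8}<12/11$. Stage 2 shortens the
interval of $\log_2\xi$ from length $2^{L+2}$ to length $1/4$.

Suppose first that $1/X\le\xi_*\le X$, so that $1/r\le\xi_*/\xi_0\le r$.
Exchanging $\bu$ and $\bv$ if necessary, we may take $\xi_0\le1$. Let $\omega$
be the opening of the sector, $\bw_0=\bu+\xi_0\bv$ and $\bw_*=\bu+\xi_*\bv$.
The ratio $e_i(\bn_0)/E_i$ is at least the sine of the angle between $\bn_0$
and the line perpendicular to $\ba_i$. None of these lines enters the interior
of the sector, and the nearer edge is $\bu$. Therefore
\begin{equation}
\frac1{\kappa(\bn_0)}\ge\frac{\xi_0\sin\omega}{|\bw_0|},\qquad
\tan\angle(\bn_0,\bn_*)=\frac{|\xi_*-\xi_0|\sin\omega}{\bw_0\cdot\bw_*}.
\end{equation}
Since $\cos\omega\ge0$ and $\xi_*\ge\xi_0/2$, we have
$|\bw_0|\le1+\xi_0\cos\omega+\xi_0^2/2\le\bw_0\cdot\bw_*$. Thus
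$t(\bn_0)\le r-1<1/11$.

Otherwise we may assume by symmetry that $\xi_*<1/X$. Then $\xi_0=r/X$, and
$X\ge16/\epsilon^2$ gives $\tan\angle(\bn_0,\bn_*)\le\xi_0\le\epsilon^2/12$.
Each $e_i/E_i$ changes by at most $|\bn_0-\bn_*|\le\epsilon^2/12$ between the
two directions. Eq.~(\ref{eq:kappa}) then gives
$1/\kappa(\bn_0)\ge11\epsilon^2/12$, and again $t(\bn_0)\le1/11$.

\paragraph{The final error.}
Put $t_k=t(\bn_k)$ and $\gamma_k=2t_k/(1-3t_k)$, so that $\gamma_0\le1/4$.
Eq.~(\ref{eq:quadratic}) says that $t_{k+1}\le\gamma_kt_k\le t_k$, and hence
$\gamma_{k+1}\le\gamma_k^2$. After $L-2$ steps,
$\gamma_{L-2}\le2^{-2^{L-1}}$. By Eq.~(\ref{eq:value}),
\begin{equation}
\frac{s_*-s_{\rm out}}{s_*}\le\frac{\gamma_{L-2}^2}{4}\le2^{-2^L-2}
\le2^{-D-4}.
\end{equation}
This is the stated relative error, and $s_*\le\Lambda^2$ gives
Eq.~(\ref{eq:accuracy}).

\end{document}
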